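\documentclass[preprint,prb,aps]{revtex4-2}
\usepackage{amsmath}
\newcommand{\tr}{{\rm tr}}
\begin{document}

\title{Density-matrix minimization in a non-orthogonal basis
without runaway solutions or spurious minima}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct two energy functionals for order-$N$ calculations in a non-orthogonal basis. Like the functional of Nunes and Vanderbilt, they are unconstrained polynomials containing no inverse matrix. Unlike it, they bound the exact grand potential from above for all values of their variables. Every local minimum of the first is global, at any real-space cutoff $R$. Its error per orbital is ${\cal O}(R^{-2})$ for any spectrum and exponentially small for an insulator. The second involves only the occupied states of an insulator. None of its local minima has more than twice the error of the global one, and this error is exponentially small under a condition that allows the overlap matrix to become singular.
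\end{abstract}

\maketitle

Variational order-$N$ methods replace diagonalization of the Hamiltonian by unconstrained minimization over quantities that are truncated in real space \cite{reviews}. The density-matrix functional of Li, Nunes and Vanderbilt \cite{lnv}, carried over to non-orthogonal bases by Nunes and Vanderbilt (NV) \cite{nv}, is a cubic polynomial. It is therefore unbounded below, and a poor starting point leads to a runaway solution. The orbital functional \cite{mauri} is quartic and can be made bounded. All of its local minima are global when the orbitals are extended \cite{lu}, but truncation creates spurious ones. Extra orbitals \cite{kmg} and other modifications \cite{omm} avoid these in numerical tests, in the first case at the price of a functional that is again unbounded. Penalty functionals \cite{penalty} are either singular at the solution or inexact for a finite penalty. Lai and Lu \cite{lai} obtained, in an orthonormal basis, a problem that stays convex after truncation. They retain the constraint $0\le\rho\le1$, which involves the whole system and which their linear-scaling algorithm imposes only approximately. To our knowledge, no unconstrained functional has been proved to be exact, bounded, and free of spurious minima after truncation, even in an orthonormal basis.

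Here we obtain such a functional, $\Omega_1$, for a general overlap matrix $S$. It is a convex quadratic function of three positive matrices, each written as a sum of local squares. We bound its truncation error, and show that the number of iterations needed for a given accuracy per orbital does not grow with the system. For insulators with an ill-conditioned $S$ we give a second functional, $\Omega_2$, with error and iteration bounds that contain no reference to $S^{-1}$.

We begin with the NV scheme, which also fixes the notation. Consider $N$ linearly independent orbitals, centered at points ${\bf r}_i$ of bounded density in $d$ dimensions. No periodicity is assumed. The matrix elements $H_{ij}$ and $S_{ij}$ vanish for $|{\bf r}_i-{\bf r}_j|>R_H$. Let $H'=H-\mu S$ and $H'c_n=\epsilon_nSc_n$, with $c_n^\dagger Sc_p=\delta_{np}$, so that energies are measured from the chemical potential $\mu$. The exact grand potential and density matrix are
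\begin{equation}
\Omega_0=\sum_{\epsilon_n<0}\epsilon_n\;,\qquad
\rho_0=\sum_{\epsilon_n<0}c_nc_n^\dagger\;.
\end{equation}
We speak of a gap $g$ if $|\epsilon_n|\ge g>0$ for all $n$. ``Positive'' means Hermitian and positive semidefinite. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\|X\|_S=\|S^{1/2}XS^{1/2}\|_F$. NV minimize
\begin{equation}
\Omega_{\rm NV}=\tr\left[(3XSX-2XSXSX)H'\right]
\label{nvfun}
\end{equation}
over Hermitian matrices $X$ of finite range. The inequality $\Omega_{\rm NV}\ge\Omega_0$ is assured only while the eigenvalues of $XS$ stay in $[-1/2,3/2]$. After truncation it can fail even at the local minimum \cite{dimer}.

We now construct the first functional. Choose any $W\ge\max_n|\epsilon_n|$, and define the short-ranged matrices
\begin{equation}
L=S-\frac{H'}{2W}\;,\qquad M=S-\frac{H'}{4W}\;.
\end{equation}
For positive matrices $X$, $Y$ and $Z$, with $T=X+Y$, let
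\begin{align}
\Omega_1&=2NW+W\,\tr\left[TSTM+ZLZM-2(X+Z)L-2YS\right]\;,
\label{om1}\\
\rho&=(X-Y+Z)/2\;.
\label{rho1}
\end{align}
Here $X$ and $Y$ describe particles and holes, as in semidefinite formulations of Hartree-Fock theory \cite{hf}, but their sum is left free. We claim that $\Omega_1$ is convex, that $\Omega_1\ge\Omega_0$ everywhere, and that equality holds at a point where $\rho=\rho_0$.

To prove this, we pass to the orthogonalized representation. Put $x=S^{1/2}XS^{1/2}$, and similarly for $y$, $z$ and $t$. Put also $h=S^{-1/2}H'S^{-1/2}$, $l=1-h/2W$ and $m=(1+l)/2$. Then $1/2\le l\le3/2$ and $3/4\le m\le5/4$, so the quadratic part $Q=W\tr[tmt+zlzm]$ of $\Omega_1$ obeys
\begin{equation}
\tfrac38W\left(\|t\|_F^2+\|z\|_F^2\right)\le Q\le
W\left(\tfrac54\|t\|_F^2+\tfrac{15}8\|z\|_F^2\right)
\label{quad}
\end{equation}
for all Hermitian $t$ and $z$. This gives convexity. Next let $h_\pm=(|h|\pm h)/2$ and $k=1+h_-/2W=l+h_+/2W$, so that
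\begin{equation}
-2W\tr[xl+y]=-2W\tr[tk]+\tr[h_+x+h_-y]\;.
\end{equation}
Completing the squares in $t$ and $z$ leaves the constant $W\tr[2-(k^2+l)/m]$. Since $(k-1)(k-l)=0$, we have $k^2+l=2km$, and the constant is $-\tr\,h_-=\Omega_0$. Hence
\begin{equation}
\Omega_1-\Omega_0=\tr[h_+x+h_-y]
+W\tr[\delta t\,m\,\delta t+\delta z\,l\,\delta z\,m]\;,
\label{sos}
\end{equation}
where $\delta t=t-k/m$ and $\delta z=z-1/m$. Every term on the right is non-negative. If $P$ projects onto $h<0$, all of them vanish at
\begin{equation}
x_0=Pl/m\;,\qquad y_0=(1-P)/m\;,\qquad z_0=1/m\;,
\label{sol}
\end{equation}
and there $x_0-y_0+z_0=2P$. This proves the claim. Although $Z=M^{-1}$ at the solution, the upper bound holds however far $Z$ is from this value.

When there is a gap, the error in the energy also controls the error in the density matrix:
\begin{equation}
\|\rho-\rho_0\|_S^2\le\frac{8}{3g}\,(\Omega_1-\Omega_0)\;.
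\label{dens}
\end{equation}
Indeed, let $\delta x=x-x_0$ and $\delta y=y-y_0$. We have $\tr[xy]\ge0$, $x_0y_0=0$, $x_0\le4h_-/3g$ and $y_0\le4h_+/3g$. Therefore
\begin{equation}
\|\delta x-\delta y\|_F^2=\|\delta t\|_F^2-4\,\tr[\delta x\,\delta y]
\le\|\delta t\|_F^2+\frac{16}{3g}\tr[h_+x+h_-y]\;.
\end{equation}
Now $2\|\rho-\rho_0\|_S^2\le\|\delta x-\delta y\|_F^2+\|\delta z\|_F^2$, and Eq.~(\ref{dens}) follows from Eqs.~(\ref{quad}) and (\ref{sos}) with $g\le W$.

Truncation and positivity can be imposed in a single step. Divide space into half-open cubic cells of side $R\ge R_H$, and let region $a$ be the half-open cube of side $2R$ concentric with cell $a$. Each orbital lies in $2^d$ regions, and each open cube of side $R$ fits inside some region. We call $X$ {\it allowed} if it is a sum of positive blocks \cite{blocks},
\begin{equation}
X=\sum_aX_a\;,\qquad X_a=A_aA_a^\dagger\;,
\label{factor}
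\end{equation}
where $A_a$ is an arbitrary {\it square} matrix on the orbitals of region $a$. The matrices $Y$ and $Z$ are written in the same way, and $u$ denotes the collection of all blocks. In terms of the factors, $\Omega_1$ is an unconstrained quartic polynomial in ${\cal O}(N)$ variables. No lower degree is possible, and the terms of second order in $H'$ are needed for convexity \cite{nogo}. By Eq.~(\ref{quad}) the minimum, which we call $\Omega_R$, is attained.

Our central result is that this quartic has no spurious minima. More precisely, any point at which its gradient vanishes and its Hessian is positive is a global minimum.

The proof applies the factorization argument of Refs.~\cite{bm} region by region. Let $G_a$ be the restriction of $\delta\Omega_1/\delta X$ to region $a$. Stationarity gives $G_aA_a=0$, and so $\tr[G_aX_a]=0$. If $A_a$ is invertible, then $G_a=0$. Otherwise $A_av=0$ for some unit vector $v$. For any vector $w$, the change $A_a\to A_a+\tau wv^\dagger$ then adds exactly $\tau^2ww^\dagger$ to $X_a$, and the condition on the Hessian gives $w^\dagger G_aw\ge0$. In either case $G_a$ is positive. The same holds for $Y$ and $Z$, so that
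\begin{equation}
\nabla\Omega_1(u)\cdot(u'-u)\ge0\quad\mbox{for every allowed }u'\;.
\label{vi}
\end{equation}
Convexity now gives $\Omega_1(u')\ge\Omega_1(u)$. The size and shape of the regions played no role.

We turn to the truncation error. If $\kappa$ is the condition number of $S$, then
\begin{subequations}
\begin{align}
\Omega_R-\Omega_0&\le3d\,NW\,R_H/R\;,\label{e1}\\
\Omega_R-\Omega_0&\le9\pi^2d\,NW\,(\kappa R_H/R)^2\;,\label{e2}\\
\Omega_R-\Omega_0&\le C\,NW\left(1+\frac{g}{10\kappa W}\right)^{-R/R_H}\;.\label{e3}
\end{align}
\end{subequations}
The first two bounds hold for any spectrum, including that of a metal. The third requires a gap, and $C$ depends only on $d$, $\kappa$ and $W/g$. Each is proved by exhibiting an allowed trial point.

For Eq.~(\ref{e1}), shift the grid of cells at random and discard the orbitals within $R_H/2$ of a cell face. For some shift the number discarded is $N_b\le dNR_H/R$. The remaining orbitals form uncoupled clusters, so the solution (\ref{sol}) for this reduced basis is allowed. It gives $\Omega_1=\Omega_0'+2N_bW$, where $\Omega_0'$ is the grand potential in the reduced basis. Eigenvalue interlacing gives $\Omega_0'\le\Omega_0+N_bW$, and the bound follows.

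For Eq.~(\ref{e2}) we adapt a standard localization argument \cite{ims}. Let $X_0$, $Y_0$, $Z_0$ be the solution (\ref{sol}) in the original basis. Conjugate all three with the diagonal matrix $U=e^{i{\bf q}\cdot{\bf r}}$, and let $\Delta({\bf q})$ be the resulting value of $\Omega_1-\Omega_0$. After this conjugation $\|t\|,\|z\|\le4\kappa/3$. The linear terms of Eq.~(\ref{om1}) are never positive, and $\Omega_0\ge-NW$, so Eq.~(\ref{quad}) gives $0\le\Delta\le9NW\kappa^2$. Moving $U$ onto $S$, $L$ and $M$ shows that $\Delta$ is a sum of exponentials $e^{i{\bf q}\cdot{\bf a}}$ with $|{\bf a}|\le2R_H$. Bernstein's inequality \cite{bernstein}, applied to $\Delta-\frac92NW\kappa^2$, then bounds the second derivative along any line by $18NW\kappa^2R_H^2$. Since $\Delta(0)=0$ is a minimum,
\begin{equation}
\Delta({\bf q})\le9NW\kappa^2R_H^2\,q^2\;.
\end{equation}
Let $\chi$ be the normalized ground state of a particle in a cube of side $R$. We average the conjugated matrices over its momentum distribution, for which $\langle q^2\rangle=d\pi^2/R^2$. This replaces $(X_0)_{ij}$ by $\int\chi({\bf r}_i-{\bf s})(X_0)_{ij}\chi({\bf r}_j-{\bf s})\,d{\bf s}$, which is allowed, and likewise for $Y_0$ and $Z_0$. Convexity gives Eq.~(\ref{e2}).

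For Eq.~(\ref{e3}) we need a decay estimate, which we state in a form that can be used again below. Let $B$ be a positive definite matrix of range $R_H$, unit norm, and condition number $\kappa_B$. Suppose that the spectrum of $b=B^{-1/2}H'B^{-1/2}$ lies in the two intervals $b_1\le|\zeta|\le b_2$. Let $f$ be analytic, with $|f|\le f_0$, at all points within $b_1/2$ of these intervals, and set $F=B^{-1/2}f(b)$. Then there is a matrix $\tilde F$ such that $\tilde F\tilde F^\dagger$ is allowed, $\|\tilde F\|\le2^{d/2}\|F\|\le(2^d\kappa_B)^{1/2}f_0$, and
\begin{equation}
\|\tilde F-F\|_F^2\le CNf_0^2
\left(1+\frac{b_1}{10\kappa_Bb_2}\right)^{-R/R_H}\;,
\label{tail}
\end{equation}
with $C$ depending only on $d$, $\kappa_B$ and $b_2/b_1$. The proof is in note \cite{decay}. We shall also use
\begin{equation}
\|\tilde F\tilde F^\dagger-FF^\dagger\|_F
\le(\|F\|+\|\tilde F\|)\,\|\tilde F-F\|_F\;.
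\label{square}
\end{equation}

Rescale all orbitals so that $\|S\|=1$, and take $B=S$, $b_1=g$, $b_2=W$. Choose $f(h)=x_0^{1/2}$, so that $FF^\dagger=X_0$, and set $X=\tilde F\tilde F^\dagger$. This $f$ is admissible, since it vanishes near the positive interval and the zeros of $l$ and $m$ lie at $2W$ and $4W$. Treat $Y$ and $Z$ in the same way. Because $h_+f(h)=0$, the term $\tr[h_+x]$ in Eq.~(\ref{sos}) is at most $W\|\tilde F-F\|_F^2$, and the same holds for $\tr[h_-y]$. The other two terms are bounded through Eq.~(\ref{square}). This proves Eq.~(\ref{e3}).

The minimum can be found without an initial guess, and without the inverse overlap matrix that is commonly used to precondition the NV gradient \cite{white}. We work directly with the blocks, in the local metric $\|u\|^2=\sum_a(\|X_a\|_S^2+\|Y_a\|_S^2+\|Z_a\|_S^2)$. A projected gradient step of length $1/\Gamma$ solves
\begin{equation}
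(S_aX_aS_a-G_a/\Gamma)\,v=\theta\,S_av\;,\qquad v^\dagger S_av=1\;,
\end{equation}
in each region, where $S_a$ is the local overlap matrix. It then replaces $X_a$ by $\sum_{\theta>0}\theta\,vv^\dagger$, and does the same for $Y_a$ and $Z_a$. Starting from $u=0$, with $\Gamma=5\cdot3^dW$, the accelerated form of this iteration gives after $\nu$ steps
\begin{equation}
\Omega_1-\Omega_R\le\frac{80\cdot3^d\,NW}{(\nu+1)^2}\;.
\label{rate}
\end{equation}
In units of $NW$, this bound is independent of $N$, $R$, $g$ and $\kappa$.

To derive it, we use the theorem of Beck and Teboulle \cite{fista}: for a convex function with $\Gamma$-Lipschitz gradient, the error of this iteration is at most $2\Gamma\|u_*\|^2/(\nu+1)^2$, where $u_*$ is a minimizer. The regions fall into $3^d$ classes such that $\tr[X_aSX_{a'}S]=0$ for distinct regions in the same class. Hence $\|X\|_S^2\le3^d\sum_a\|X_a\|_S^2$, and Eq.~(\ref{quad}) gives $Q\le\Gamma\|u\|^2/2$, which is the Lipschitz condition. At a minimizer, stationarity under an overall rescaling of $u$ gives $\Omega_R=2NW-Q$, so that $Q\le3NW$. For positive blocks all cross terms in $\|t\|_F^2+\|z\|_F^2$ are non-negative, so Eq.~(\ref{quad}) gives $\|u_*\|^2\le8N$. Equation (\ref{rate}) follows.

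Let us now consider an ill-conditioned overlap matrix. NV found numerically, in a model of silicon, that $\rho_0$ can remain well localized when $S^{-1}$ does not \cite{nv}. The functional $\Omega_1$ does not take advantage of this, because $Y$ and $Z$ involve the empty states. Moreover, $W$ may grow as $S$ becomes singular. Both difficulties can be removed for an insulator.

Suppose that there is a gap $g$, and choose $D\ge2g$ such that all $\epsilon_n\ge-D/2$. No upper bound on the spectrum is needed. Let $\kappa_B$ be the condition number of the positive definite matrix
\begin{equation}
B=S+H'/D\;,
\end{equation}
which resembles the metric used in kinetic-energy preconditioning \cite{gan}. For positive $X$ and $E$, define
\begin{equation}
\Omega_2=\tr\left[(2X-XSX)H'\right]+\lambda\,\|SE+H'X\|_F^2\;,
\qquad\lambda\ge42\,\kappa_B/g\;.
\label{om2}
\end{equation}
The first term is the unbounded functional of Kim, Mauri and Galli \cite{kmg}. The second penalizes the residual of the secular equation, in the spirit of exact augmented Lagrangians \cite{dipillo}. It is the positivity of $E$ that excludes the empty states. We shall show that
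\begin{equation}
\Delta\equiv\Omega_2-\Omega_0\ge g\,\|X-\rho_0\|_S^2\;,
\label{low2}
\end{equation}
with $\Delta=0$ at $X=\rho_0$ and $E=E_0\equiv\sum_{\epsilon_n<0}|\epsilon_n|c_nc_n^\dagger$. Furthermore, when $X$ and $E$ have the form (\ref{factor}), {\it every} local minimum of the resulting quartic obeys
\begin{equation}
\Delta\le2\Delta_{\rm min}\le CN\lambda D^2
\left(1+\frac{g}{15\kappa_BD}\right)^{-R/R_H}\;.
\label{two}
\end{equation}
Here $\Delta_{\rm min}$ is the global minimum at the same cutoff, and $C$ depends only on $d$, $\kappa_B$ and $D/g$.

For the proof, choose ${\bf C}$ so that ${\bf C}^\dagger B{\bf C}=1$, while ${\bf C}^\dagger S{\bf C}$ and ${\bf C}^\dagger H'{\bf C}$ are diagonal. Their elements are $s_n=(1+\epsilon_n/D)^{-1}$ and $\beta_n=\epsilon_ns_n$. Occupied states have $1<s_n\le2$ and $-D\le\beta_n\le-g$. Empty states have $0<s_n<1$ and $2g/3\le\beta_n<D$. Write $X={\bf C}\xi{\bf C}^\dagger$ and $E={\bf C}\eta{\bf C}^\dagger$. Completing the square in the occupied rows gives
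\begin{equation}
\Delta=\sum_{n\,{\rm occ}}\sum_p|\beta_n|s_p
\left|\xi_{np}-\frac{\delta_{np}}{s_n}\right|^2
+2\sum_{n\,{\rm emp}}\beta_n\xi_{nn}
+\lambda\|SE+H'X\|_F^2-J(X)\;,
\label{split}
\end{equation}
where the only negative contribution comes from
\begin{equation}
J(X)=\sum_{n\,{\rm emp}}\sum_p\beta_ns_p|\xi_{np}|^2\;.
\end{equation}

We bound $J$ by the transformed residual $\omega={\bf C}^\dagger(SE+H'X)({\bf C}^\dagger)^{-1}$, whose elements are $\omega_{np}=s_n\eta_{np}+\beta_n\xi_{np}$. Since ${\bf C}{\bf C}^\dagger=B^{-1}$, we have $\|\omega\|_F^2\le\kappa_B\|SE+H'X\|_F^2$. Let $J_e$ be the part of $J$ in which both states are empty. Summed over such pairs, $\sum s_ns_p\xi_{np}^*\eta_{np}$ is the trace of a product of two positive matrices. Thus $J_e\le{\rm Re}\sum s_p\xi_{np}^*\omega_{np}$, and the Schwarz inequality gives
\begin{equation}
J_e\le\sum_{n,p\,{\rm emp}}\frac{s_p}{\beta_n}|\omega_{np}|^2
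\le\frac3{2g}\sum_{n,p\,{\rm emp}}|\omega_{np}|^2\;.
\end{equation}
For $n$ empty and $p$ occupied, hermiticity allows us to eliminate $\eta$:
\begin{equation}
s_p\omega_{np}-s_n\omega_{pn}^*=(\beta_ns_p+|\beta_p|s_n)\,\xi_{np}\;.
\end{equation}
Since $s_n<s_p$, this implies $\beta_n|\xi_{np}|\le|\omega_{np}|+|\omega_{pn}|$. The corresponding term of $J$ is therefore at most $(6/g)(|\omega_{np}|^2+|\omega_{pn}|^2)$. Altogether $J\le6\|\omega\|_F^2/g$, and the penalty in Eq.~(\ref{split}) is at least $7J$. Hence $\Delta$ is at least the first sum in Eq.~(\ref{split}) plus $6J$. With $|\beta_n|\ge gs_n$, this proves Eq.~(\ref{low2}). At $X=\rho_0$ and $E=E_0$ every term vanishes.

Now take any two allowed points $u$ and $u'$. The quadratic part of $\Omega_2$ is at least $-J$, and $J(X'-X)\le2J(X)+2J(X')\le(\Delta+\Delta')/3$. Expanding $\Omega_2(u')$ about $u$, we obtain
\begin{equation}
\nabla\Omega_2(u)\cdot(u'-u)\le\tfrac43\Delta'-\tfrac23\Delta\;.
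\label{star}
\end{equation}
The derivation of Eq.~(\ref{vi}) did not use convexity, so the left side is non-negative at any local minimum. This gives the first inequality of Eq.~(\ref{two}).

For the second, rescale the orbitals so that $\|B\|=1$, which leaves the minimum of $\Omega_2$ unchanged. Then $\|{\bf C}^{-1}\|=1$, $\|S\|\le2$ and $\|H'\|\le D$. Apply Eq.~(\ref{tail}) with $b_1=2g/3$ and $b_2=D$, taking $f=0$ near the positive interval. Near the negative interval, the choices $f=(1-\zeta/D)^{-1/2}$ and $f=(-\zeta)^{1/2}(1-\zeta/D)^{-1}$ give $FF^\dagger=\rho_0$ and $FF^\dagger=E_0$, respectively. The empty rows of ${\bf C}^{-1}F$ vanish. For the two truncated matrices $X$ and $E$, Eq.~(\ref{split}) therefore yields
\begin{equation}
\Delta\le2D\|X-\rho_0\|_F^2+2D\|\tilde F-F\|_F^2
+\lambda\left(2\|E-E_0\|_F+D\|X-\rho_0\|_F\right)^2\;,
\label{trial}
\end{equation}
where $F$ is the factor of $\rho_0$. Equations (\ref{tail}) and (\ref{square}), with $\lambda D>1$, complete the proof. Equation (\ref{star}) also implies that $\nu$ steps of projected gradient descent from $u=0$ meet the last bound in Eq.~(\ref{two}) to within $CN\lambda D^2/\nu$ \cite{descent}.

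Some condition such as bounded $\kappa_B$ is unavoidable, since $\rho_0=S^{-1}$ when all states are occupied \cite{nv}. A simple model shows that $\kappa_B$ can stay bounded while $\kappa$ diverges. Take an open chain with $S=1+K/2$ and $H'=g\sigma-K$. Here $K$ connects nearest neighbors with unit amplitude, $\sigma=\pm1$ on alternate sites, and $0<g\le1$. Then $\kappa$ grows as $N^2$, and $S^{-1}$ has no exponential decay. The secular equation reads $[g\sigma-(1+\epsilon/2)K]c=\epsilon c$. Since $\sigma$ and $K$ anticommute, $|\epsilon|\ge g$. Also $H'+2S=2+g\sigma$ is positive, so we may take $D=4$. Then $B=1+(K+g\sigma)/4$ has $\kappa_B\le7$, and Eqs.~(\ref{low2}) and (\ref{two}) hold with $\lambda=294/g$ for chains of every length.

As for cost, the gradients of both functionals require only products of a trial matrix with short-ranged matrices. For example, $\delta\Omega_1/\delta X=W(STM+MTS-2L)$. The dominant operation is the multiplication or diagonalization of the blocks. This takes ${\cal O}(NR^{2d})$ operations per step, the same order as for Eq.~(\ref{nvfun}), although several matrices and overlapping regions must now be handled. Our results concern a fixed Hamiltonian in exact arithmetic, and the constants have not been optimized. The iteration bounds are algebraic in the accuracy, whereas the NV iteration converges geometrically once it is close to a nondegenerate minimum. We have made no numerical tests, and claim no advantage in running time.

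In conclusion, the local variational principle of NV can be replaced by a global one, with no constraints and no inverse overlap matrix in the functional. After truncation, $\Omega_1$ has only global minima, and its error is controlled for metals as well as insulators. For insulators, every local minimum of $\Omega_2$ is exponentially accurate, even for a nearly singular overlap matrix, provided that $S+H'/D$ stays well conditioned.

\begin{thebibliography}{99}
\bibitem{dimer} Take two normalized orbitals with $S_{12}=1/2$. Place the antisymmetric level at $-1$ and the symmetric level at $1/36$, and truncate to $X={\rm diag}(a+b,a-b)$. Then $\Omega_{\rm NV}=a^2(a-9)/16+b^2(173a-105)/48$. The strict local minimum at $a=6$, $b=0$ has the value $-27/4$, whereas $\Omega_0=-1$.
\bibitem{nogo} Consider a single level $\epsilon$, and a functional $\Omega(u;\epsilon)$ whose attained minimum is $\min(\epsilon,0)$ for $|\epsilon|\le W$. (i) An unconstrained polynomial of degree less than four that is bounded below is at most quadratic. If its coefficients are polynomials in $\epsilon$, its minimum is a single rational function apart from finitely many $\epsilon$, and cannot equal $\min(\epsilon,0)$. (ii) Suppose instead that $\Omega$ is convex and continuously differentiable on a convex cone, and affine in $\epsilon$. Let $u_\pm$ be minimizers at $\epsilon=\pm W/2$. A non-negative affine function that vanishes inside an interval is zero, so $\Omega(u_+)=0$ and $\Omega(u_-)=\epsilon$ for all $\epsilon$. Each point is thus a minimizer for an interval of $\epsilon$, and stationarity under rescaling gives $u_\pm\cdot\nabla\Omega(u_\pm)=0$ identically. At $u=(1-\tau)u_++\tau u_-$, convexity gives $\Omega\le\tau\epsilon$, with equality at $\epsilon=0$ and hence for all $\epsilon$. A differentiable convex function that is linear on a segment has the same tangent plane all along it. Applying this on the cone spanned by $u_\pm$ gives $\epsilon=(u_--u_+)\cdot\nabla\Omega=0$ for all $\epsilon$, a contradiction.
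\bibitem{decay} We use the method of Combes and Thomas \cite{ct}. On a contour at distance $b_1/2$ from the two intervals,
\[
F=\frac1{2\pi i}\oint f(\zeta)\,(\zeta B-H')^{-1}B^{1/2}\,d\zeta\;,
\]
with $\|\zeta B-H'\|\le5b_2/2$ and $\|(\zeta B-H')^{-1}\|\le2\kappa_B/b_1$. Define $\gamma$ by $e^{\gamma R_H}=1+b_1/(10\kappa_Bb_2)$, and let $V=e^{\pm\gamma r_\alpha}$ for a Cartesian component $\alpha$. For any matrix $A$ of range $R_H$, Bernstein's inequality applied to $w^\dagger e^{iqr_\alpha}Ae^{-iqr_\alpha}v$ gives $\|[r_\alpha,A]\|\le R_H\|A\|$. Summing the commutator series, $\|VAV^{-1}-A\|\le(e^{\gamma R_H}-1)\|A\|$. A Neumann series then gives $\|V(\zeta B-H')^{-1}V^{-1}\|\le4\kappa_B/b_1$. Also $\|V(1-B)V^{-1}\|<1$, so the binomial series gives $\|VB^{1/2}V^{-1}\|\le2$. Hence $\|VFV^{-1}\|\le C'f_0$, where $C'$ depends only on $\kappa_B$ and $b_2/b_1$. Let $\tilde F_{ij}=F_{ij}$ if $i$ lies in the region belonging to the cell of $j$, and zero otherwise. Each column is confined to one region, so $\tilde F\tilde F^\dagger$ is allowed. Each discarded element has $|r_{i\alpha}-r_{j\alpha}|\ge R/2$ for some $\alpha$, so the squared norm discarded from a column is at most $2d(C'f_0)^2e^{-\gamma R}$. Finally, split any vector $v$ into its parts $v_a$ in the cells. Since each orbital lies in $2^d$ regions, $\|\tilde Fv\|^2\le2^d\sum_a\|Fv_a\|^2\le2^d\|F\|^2\|v\|^2$.
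\bibitem{descent} Take $\|B\|=1$ and $\|u\|^2=\sum_a(\|X_a\|_F^2+\|E_a/D\|_F^2)$. The quadratic part of $\Omega_2$ is at most $2D\|X\|_F^2+\lambda(2\|E\|_F+D\|X\|_F)^2\le\Gamma\|u\|^2/2$, with $\Gamma=12\cdot2^d\lambda D^2$. Let $u_{\nu+1}$ minimize $\nabla\Omega_2(u_\nu)\cdot(u-u_\nu)+\Gamma\|u-u_\nu\|^2/2$ over positive blocks. Then $\Delta_\nu$ does not increase. Strong convexity of this subproblem and Eq.~(\ref{star}) give, for any allowed $u'$,
\[
\Delta_{\nu+1}\le\tfrac13\Delta_\nu+\tfrac43\Delta'
+\tfrac12\Gamma\left(\|u'-u_\nu\|^2-\|u'-u_{\nu+1}\|^2\right).
\]
Summing from $u_0=0$ yields $\Delta_\nu\le2\Delta'+(2|\Omega_0|+3\Gamma\|u'\|^2)/(4\nu)$. Here $|\Omega_0|\le ND/2$. The trial point of Eq.~(\ref{trial}) has $\|u'\|^2\le\|X\|_F^2+\|E/D\|_F^2\le CN$, by the bound on $\|\tilde F\|$.
\end{thebibliography}

\end{document}
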